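# Approximate equilibria of tree games by deleting leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortiz and Irfan gave an FPTAS for Nash equilibria of tree polymatrix games with a bounded number of actions, and extended it to multi-hypermatrix games of bounded width. We prove these results with one rounding inequality and one rule for deleting a leaf. The proof gives well-supported equilibria, and for polymatrix games it removes an assumption on the payoffs. They also claim an FPTAS for tree graphical games with arbitrary payoff tables and unbounded degree. We show separately that this claim is false under the Exponential Time Hypothesis for PPAD.

## 1. Results and previous work

There are $n\ge2$ players, each with $m\ge2$ actions (duplicate actions if necessary), and $0<\varepsilon\le1$. For a mixed profile $p$, let $u_i(p)\in\mathbb R^m$ list the expected payoffs of the actions of player $i$.

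The profile is an *$\varepsilon$-Nash equilibrium* if $p_i\cdot u_i(p)\ge\max u_i(p)-\varepsilon$ for all $i$. It is *$\varepsilon$-well-supported* if every action in the support of $p_i$ earns at least $\max u_i(p)-\varepsilon$. The second condition implies the first.

In a *tree graphical game* the players are the vertices of a tree, and a player's payoff depends on her own action and those of her neighbours. Let $k$ be the maximum degree plus one. The game is *polymatrix* if $u_i(p)=\sum_{j\sim i}A_{ij}p_j$ for given matrices $A_{ij}$. Running times count arithmetic operations and table lookups.

**Previous work.** Kearns, Littman and Singh [KLS] introduced dynamic programming over a grid of mixed strategies. With Ortiz's grid [O], it takes time $n(mk/\varepsilon)^{O(mk)}$. Barman, Ligett and Piliouras [BLP] obtained expected polynomial time for degree-normalized tree polymatrix games with $m$ and $\varepsilon$ fixed.

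Ortiz and Irfan [OI] gave the first FPTAS for unbounded degree, and I know of no simpler proof of it than theirs. Deligkas, Fearnley and Savani gave a related quasi-polynomial scheme for bounded treewidth [DFS1]. They also showed that exact equilibria of twenty-action tree polymatrix games are PPAD-hard [DFS2].

Our first theorem is the main result of [OI] (Theorem 4 and Corollary 4; numbering follows the arXiv version), in a stronger form.

**Theorem 1.** *In a tree polymatrix game in which every player's total payoff lies in $[0,1]$, an $\varepsilon$-well-supported equilibrium can be found deterministically in time $n(mk/\varepsilon)^{O(m)}$. This is an FPTAS for bounded $m$, and a quasi-polynomial scheme for $m=\operatorname{polylog}n$.*

Ortiz and Irfan also assume that the entries of each matrix have bounded spread, and they obtain only an $\varepsilon$-Nash equilibrium.

In a *graphical multi-hypermatrix game*, the payoff of player $i$ is a sum of at most $\kappa$ tables $M_{i,C}$. Each table depends on the actions of a set $C\ni i$ of at most $\kappa'$ players. The *primal graph* joins two players if they lie in a common $C$.

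**Theorem 2.** *Suppose the primal graph has treewidth $\mathrm{tw}$, and the entries of each table lie in an interval of length $\rho$, a positive integer. Then an $\varepsilon$-well-supported equilibrium can be found deterministically in time $n(m\kappa\kappa'\rho/\varepsilon)^{O(m(\mathrm{tw}+1))}$.*

This implies Theorems 2 and 3 of [OI], where $\rho=O(1)$.

**What is simpler.** The proof in [OI] imports the discretization theorem of [O] and adds a payoff grid. It encodes the game as a constraint satisfaction problem (CSP) with auxiliary variables for partial sums, and proves the encoding correct. It then runs a dynamic program over the tree, with a second dynamic program over the ordered children of each vertex. These use five kinds of tables and two kinds of witness tables.

Our observation is that *a player together with an adjacent leaf behaves like a single player with a different best-response relation*. If arbitrary relations are allowed, the problem is closed under deleting a leaf, and correctness is a substitution. Theorem 1 then needs no auxiliary variables, messages or inner recursion, and no outside result except Nash's theorem [N].

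The idea of rounding both strategies and payoffs is taken from [OI], who credit a similar idea to [CO]. The deletion rule combines ordinary variable elimination [D] with the textbook recurrence for subset sum.

**The remaining claim.** Theorem 5 of [OI] asserts time $\operatorname{poly}(nm^k,1/\varepsilon)$ for all tree graphical games with bounded $m$. I do not prove this claim, and its proof has a gap. A state of that dynamic program is a table with about $m^{k-l}$ entries, each taking about $k/\varepsilon$ values. The analysis counts states by multiplying these two numbers, but the number of such tables is about $(k/\varepsilon)^{m^{k-l}}$. The next result, which appears to be new, shows that the gap is unlikely to be repairable.

**Theorem 3.** *If $\varepsilon$-Nash equilibria of tree graphical games with $m=2^{19}$ and payoffs in $[0,1]$ can be found in time $\operatorname{poly}(nm^k,1/\varepsilon)$, then End-of-Line instances of size $s$ can be solved in time $2^{O(s^{16/17}\log s)}$.*

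The Exponential Time Hypothesis for PPAD [BPR, R] says that End-of-Line requires time $2^{\tilde\Omega(s)}$. Theorem 3 leaves small cases such as $m=2$ open. Its proof, in Section 4, is not needed for Theorems 1 and 2.

## 2. Proof of Theorem 1

Write $\mathbb N=\{0,1,2,\dots\}$.

**Lemma 4 (deleting leaves).** *Suppose we are given an $n$-vertex tree, a finite set $X$, a map $f_{ij}:X\to\mathbb N^D$ for each ordered pair of adjacent vertices, and a relation $R_i\subseteq X\times\{0,\dots,L\}^D$ for each vertex. If there are $x_i\in X$ with*
$$\Big(x_i,\ \sum_{j\sim i}f_{ij}(x_j)\Big)\in R_i\qquad\text{for all }i,$$
*then such a solution can be found in time $O(nD|X|^2(L+1)^D)$.*

*Proof.* If there is one vertex, search its relation for a pair $(x,0)$. Otherwise take a leaf $j$ with neighbour $i$, delete $j$, and replace $R_i$ by
$$\big\{(x,z)\in X\times\mathbb N^D:\ \text{some }y\in X\text{ has }(y,f_{ji}(x))\in R_j\text{ and }(x,\,z+f_{ij}(y))\in R_i\big\}.$$
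The variable $x_j$ occurs only in the conditions at $i$ and $j$. So the solutions of the new instance are exactly the restrictions of the solutions of the old one.

Since $f_{ij}\ge0$, the new relation still lies in $X\times\{0,\dots,L\}^D$. Compute it by trying all $(x,y,z)$, solve the smaller instance, and recover $x_j$ by trying all $y$. ∎

*Proof of Theorem 1.* We may assume that all matrix entries lie in $[0,1]$. To arrange this, for each player $i$ and action $a$, subtract from row $a$ of each $A_{ij}$ its minimum. Add the sum of these minima to row $a$ of one of the $A_{ij}$. Total payoffs do not change. The sum of the minima is the least payoff of action $a$, so all entries are now nonnegative. Each entry is a summand of some total payoff, so it is at most $1$.

Put
$$N=\lceil 4k(m+1)/\varepsilon\rceil,\qquad X=\Big\{x\in\mathbb N^m:\sum_a x(a)=N\Big\}.$$
For $x\in X^n$, define the *score* of player $i$ as $z_i(x)=\sum_{j\sim i}\lfloor A_{ij}x_j\rfloor$, rounding each coordinate down. If a mixed profile $p$ has $\|x_j-Np_j\|_\infty\le1$ for all $j$, then
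$$\|z_i(x)-Nu_i(p)\|_\infty\le k(m+1)\le\varepsilon N/4.\tag{1}$$
Call $x$ *good* if, for every $i$, each action in the support of $x_i$ has score at least $\max z_i(x)-\varepsilon N/2$.

*A good $x$ exists.* Take a Nash equilibrium $p$. Round each coordinate of $Np_i$ to its floor or ceiling so that the sum stays $N$, and call the result $x_i$. Zeros stay zero, so every action in the support of $x_i$ maximizes $u_i(p)$. By (1), $x$ is good.

*A good $x$ suffices.* Apply (1) with $p=x/N$. Every action in the support of $p_i$ earns within $\varepsilon/4+\varepsilon/2+\varepsilon/4=\varepsilon$ of the best.

*A good $x$ can be found.* Goodness is a condition on each pair $(x_i,z_i(x))$. Apply Lemma 4 with $f_{ij}(y)=\lfloor A_{ij}y\rfloor$, $D=m$ and $L=kN$. Since $|X|\le(N+1)^m$, the time is $n(mk/\varepsilon)^{O(m)}$. ∎

## 3. Proof of Theorem 2

Shift each table by a constant so that its entries lie in $[0,\rho]$. Let $u_{i,C}(p)$ be the contribution of $M_{i,C}$ to $u_i(p)$. Use the same definitions of $X$ and "good", now with
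$$N=\lceil4\kappa(\rho m\kappa'+1)/\varepsilon\rceil,\qquad z_i(x)=\sum_C\lfloor Nu_{i,C}(x/N)\rfloor .$$
If $\|x_j-Np_j\|_\infty\le1$, replacing $p_j$ by $x_j/N$ changes each coordinate of $Nu_{i,C}$ by at most $\rho m$. Doing this one player at a time gives
$$\|z_i(x)-Nu_i(p)\|_\infty\le\kappa(\rho m\kappa'+1)\le\varepsilon N/4.$$
As before, a good $x$ exists and suffices.

Korhonen's algorithm [K] finds a tree decomposition of width at most $2\,\mathrm{tw}+1$ in time $2^{O(\mathrm{tw})}n$. We may take it to have $O(n)$ bags. Root it, and assign each table $M_{i,C}$ to one bag containing the clique $C$.

Apply Lemma 4 to the tree of bags. The label of a bag gives each of its players a strategy $x_i\in X$ and a vector $y_i\in\{0,\dots,\kappa\rho N\}^m$. For players shared by adjacent bags, the maps $f$ pass $x_i$ from parent to child and $y_i$ from child to parent, in separate coordinates. The relation at a bag requires the following of each of its players $i$:

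1. $y_i$ is the sum of the vectors $y_i$ received from the children and the terms of $z_i(x)$ assigned to this bag.
2. If $i$ is in the parent bag, then $x_i$ equals the strategy received from the parent.
3. Otherwise, every $a$ in the support of $x_i$ has $y_i(a)\ge\max y_i-\varepsilon N/2$.

The bags containing $i$ form a subtree. So they agree on $x_i$, and $y_i=z_i(x)$ in the top one. The solutions therefore correspond exactly to the good profiles. The number of labels and the quantity $(L+1)^D$ are both $(m\kappa\kappa'\rho/\varepsilon)^{O(m(\mathrm{tw}+1))}$, which gives the running time. ∎

**Comparison with the widths in [OI].** Their Theorems 2 and 3 use the hypertree width $w$ and the treewidth $w'$ of their CSP. Each variable of that CSP belongs to one player, and the variables of a player are connected through constraints. The players involved in a constraint form a singleton or a set $C$, and every $C$ occurs.

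Replacing variables by their owners therefore turns a decomposition of the CSP into one of the primal graph. Hence $\mathrm{tw}\le w'$ and $\mathrm{tw}+1\le\kappa'w$, and Theorem 2 gives both of their bounds.

In a general tree graphical game, the closed neighbourhoods form a tree decomposition of the primal graph. Theorem 2 then gives time $n(mk/\varepsilon)^{O(mk)}$. Since $k\le\log_2(nm^k)$, this proves the quasi-PTAS conclusion of their Theorem 5 for $m=\operatorname{polylog}n$.

## 4. Proof of Theorem 3

Notation in this section is independent of Sections 2 and 3.

An *End-of-Line* instance consists of circuits $S,P:\{0,1\}^\nu\to\{0,1\}^\nu$, with gates of fan-in at most two, such that $P(0)=0\ne S(0)$. A solution is an $x$ with $P(S(x))\ne x$, or with $S(P(x))\ne x\ne0$. The *transcript* $\tau(x)\in\{0,1\}^s$ lists $x$ and then all gate values of both circuits, in topological order. We assume $s$ is large.

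We turn the instance into a matching problem, encode the matching by a polynomial in few variables, and let one player of high degree evaluate the polynomial.

Several ingredients are borrowed. Writing transcripts one cell at a time follows Rubinstein [R]. The matching problem is a relative of the mutilated chessboard problem [HG], and the encoding is Kronecker substitution. The game gadgets, the use of several samples, and the conversion to well-supported equilibria follow [DGP]. Placing several bits at each player of a path follows [DFS2].

### 4.1 A matching problem

A *state* is a string $y\in\{0,*,1\}^{3s+1}$. Its coordinates are *cells*, and $*$ means blank. A *move* is a pair $a=(j,\sigma)$ of a cell and a bit. It acts by exchanging, in cell $j$, the two symbols other than $\sigma$. Thus $ay=y$ exactly when $y_j=\sigma$.

Given a map $M$ from states to moves, call $y$ *matched* if $a=M(y)$ satisfies $ay\ne y$ and $M(ay)=a$. A *pattern* is the indicator function of an assignment of symbols to at most four cells.

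**Lemma 5.** *In polynomial time one can specify a state $y^\circ$, a sum $c$ of $s^{O(1)}$ patterns (repetitions allowed), and a map $M$, such that:*

1. *$M(y)$ is computable in polynomial time from $c(y)$ and the first cell, if any, where $y$ differs from $y^\circ$.*
2. *Every unmatched state yields an End-of-Line solution in polynomial time.*

*Proof.* Write $y=(w,f)$. Here $w$ consists of three registers of length $s$, indexed modulo $3$, and the last cell $f$ is a flag. Put $w^\circ=(\tau(0),\tau(0),\tau(0))$ and $y^\circ=(w^\circ,0)$. Put $S_0=S$, $P_0=P$, and $S_r=P_r=\mathrm{id}$ for $r=1,2$.

Let $H$ be the union of the following directed paths on strings $w$. Each step changes one cell.

- *Writing, for each $r,x$.* Register $r$ holds $\tau(x)$ and register $r+2$ is blank. The initially blank register $r+1$ is filled with $\tau(S_r(x))$ from left to right.
- *Erasing, for each $r,x$.* Register $r+1$ holds $\tau(x)$ and register $r+2$ is blank. Register $r$, initially $\tau(P_r(x))$, is erased from right to left.
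- *Starting.* From $w^\circ$, register $2$ is erased from right to left.

An interior vertex of one of these paths lies on no other, as its shape and contents identify the path. A vertex with one full register and two blank ones ends one erasing path and begins one writing path.

Now consider a vertex with $\tau(x),\tau(x')$ in registers $r,r+1$ and the third register blank. It ends a writing path exactly when $x'=S_r(x)$, and begins an erasing path exactly when $x=P_r(x')$. If only one of these holds, then $r=0$, and either $x$ or $x'$ is a solution, or $x=x'=0$. In the last case the starting path supplies the missing incoming edge.

So all in-degrees and out-degrees are at most one, and every vertex of degree one except $w^\circ$ displays a solution.

Colour an edge $1$ if its tail has an even number of blanks, and $*$ otherwise. Edges that meet have different colours, and the only edge at $w^\circ$ has colour $1$. Each edge is traversed, in both directions, by a unique move. Define $M(w,f)$ as follows.

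- If $f=0$ and $w\ne w^\circ$, use $(j,w^\circ_j)$, where $j$ is the first cell at which they differ.
- If $f\in\{0,*\}$ and $w=w^\circ$, use $(\text{flag},1)$.
- If $w$ meets an edge of colour $f$, use the move along that edge.
- Otherwise use $(\text{flag},0)$.

States in the first three cases are matched within their case. So are states in the last case with $w\notin H$. In every remaining state, $w\ne w^\circ$ has degree one. This proves (2).

For (1), group the paths into seven families: writing for each $r$, erasing for each $r$, and starting. In each family one register is active. The correct value of each of its cells is a function of at most two cells, which lie earlier in that register or in a full register.

Hence $w$ lies on a path of a given family exactly when $O(s)$ conditions hold, each on at most three cells. They say that the inactive registers are blank or transcripts as prescribed, that no blank in the active register is followed by a bit, and that every bit in the active register is correct.

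For each family, count:

- the violated conditions;
- the non-blank active cells;
- the active cells that hold $1$ and are last in the register or followed by a blank;
- the blank active cells that have correct value $1$ and are first in the register or preceded by a bit.

Each count is a sum of $O(s)$ patterns. The four counts tell whether $w$ lies on a path of the family. If it does, they give the colours and moves of its edges on that path. Two more patterns give $f$. Let $c$ have these thirty numbers as its digits in a sufficiently large base of size $O(s)$. ∎

### 4.2 A polynomial in few variables

Put $b=\lceil s^{1/17}\rceil$. Split the cells into $h=\Theta(s^{16/17})$ consecutive blocks of at most $b$ cells.

**Lemma 6.** *One can construct an integer $Q=2^{O(s^{16/17}\log s)}$, vectors $\varphi_i(y)\in[0,1]^5$ depending only on block $i$, and a polynomial $F$ in $5h$ variables, such that:*

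1. *$F$ has degree at most four and nonnegative coefficients with sum less than one. No monomial uses two variables from one block.*
2. *$q(y)=Q\,F(\varphi_1(y),\dots,\varphi_h(y))$ is an integer from which $M(y)$ is computable in polynomial time.*

*Proof.* Number the patterns inside each block, including the empty pattern, by distinct integers in $\{0,\dots,\Phi-1\}$, where $\Phi=O(b^4)$. Choose a base $B=s^{O(1)}$ larger than both $b$ and the number of terms of $c$. For $e=1,\dots,4$ put
$$Y_{i,e}=\sum_\pi B^{\pi\Phi^{e-1}},$$
summing over the patterns $\pi$ of block $i$ that $y$ satisfies.

Each term of $c$ is a product of patterns $\pi_1,\dots,\pi_4$ in four distinct blocks $i_1,\dots,i_4$, after padding with empty patterns. The number $\prod_eY_{i_e,e}$ has base-$B$ digits in $\{0,1\}$, all in positions below $\Phi^4$. Its digit in position $\ell=\sum_e\pi_e\Phi^{e-1}$ is the value of the term.

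Add up $B^{\Phi^4-\ell}\prod_eY_{i_e,e}$ over all terms of $c$. There are no carries. So the digit in position $\Phi^4$ is $c(y)$, and the sum is less than $B^{2\Phi^4}$.

Let $Y_{i,5}\in\{0,\dots,b\}$ be the first place in block $i$ where $y$ differs from $y^\circ$, or $0$ if there is none. Add $\sum_{i=1}^h B^{2\Phi^4+i}Y_{i,5}$ to the sum, and call the result $q(y)$. By Lemma 5 it determines $M(y)$.

Finally, put $\varphi_{i,e}=Y_{i,e}/B^{\Phi^4}$. Regard $q$ as a polynomial in these variables, let $Q$ be one more than the sum of its coefficients, and let $F=q/Q$. Then $\log Q=O((\Phi^4+h)\log s)=O(s^{16/17}\log s)$. ∎

Number the moves $1,\dots,K$. Tabulate a map $\mu:\{0,\dots,Q-1\}\to\{1,\dots,K\}$ with $\mu(q(y))=M(y)$, using an arbitrary value where decoding fails. Put $\delta=1/(100KQ^2)$.

### 4.3 The game

Each player controls some bits, and an action assigns values to all of them. Each bit $\beta$ has a *gain* $g_\beta\in[-2,2]$, a function of the neighbours' bits. The player's payoff is $\sum_\beta\beta g_\beta$.

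Write $\bar\beta=\Pr[\beta=1]$. In a $\delta$-well-supported equilibrium, flipping one bit shows that
$$\mathbb Eg_\beta>\delta\ \Rightarrow\ \bar\beta=1,\qquad \mathbb Eg_\beta<-\delta\ \Rightarrow\ \bar\beta=0.$$
We use two gadgets.

- A *test* $[\alpha>\theta]$ is a bit with gain $\alpha-\theta$, where $\alpha$ is a neighbour's bit. The test $[\alpha<\theta]$ has the opposite gain.
- An *assignment* $\beta:=\psi$ *via* $v$ uses a neighbour $v$ of the owner of $\beta$. Here $\psi\in[0,1]$ is a function of the bits of the neighbours of $v$. Give $v$ a new bit $\gamma$ with gain $\psi-\beta$, and give $\beta$ the gain $2\gamma-1$.

An assignment forces $|\bar\beta-\mathbb E\psi|\le\delta$. Indeed, $\bar\beta<\mathbb E\psi-\delta$ would force $\bar\gamma=1$ and then $\bar\beta=1$, a contradiction. The other direction is symmetric.

The tree has a root $D_0$ with children $U_1,\dots,U_h$. Each $U_i$ has a child $V_i$. Each $V_i$ has a child $W_j$ for every cell $j$ in block $i$, and each $W_j$ has a leaf $L_j$. A path $D_1,\dots,D_{2Q}$ also hangs from $D_0$.

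Each $W_j$ has a bit $z_j$. For $t=1,2,3$, install a separate *copy* of the following four stages on these same players.

1. **Read.** $L_j$ tests $[z_j>t/8]$ and $[z_j>1-t/8]$. The player $W_j$ copies both results by testing them against $1/2$. Interpret its two bits as the symbol $0$ if they are $00$, as $1$ if they are $11$, and as $*$ otherwise.

2. **Evaluate.** Via $V_i$, assign to five bits of $U_i$ the coordinates of $\varphi_i$ on the symbols read. Via $D_0$, assign to a bit $q_1$ of $D_1$ the value of $F$ on these $5h$ bits.

3. **Look up.** For $1\le r<Q$, give $D_{2r+1}$ the bit $q_{r+1}:=q_r$ via $D_{2r}$. For $1\le r\le Q$, let $D_{2r}$ test $e_r=[q_r>(r-\frac12)/Q]$, and give $D_{2r-2}$ the bit
$$d_{r-1}:=e_rd_r+(1-e_r)\,\mu(r-1)/K\quad\text{via }D_{2r-1}.$$
The bit $d_Q$ of $D_{2Q}$ has gain zero.

4. **Vote.** Give $V_i$ the bit $v_i:=d_0$ via $U_i$. For each of the two moves $a$ on a cell $j$ in block $i$, let $W_j$ test $[v_i>(a-\frac13)/K]$ and $[v_i<(a+\frac13)/K]$. The copy *votes for $a$* when both tests equal $1$.

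Let $\mathrm{maj}_a$ be the indicator that at least two copies vote for $a$. To close the loop, give $L_j$ a bit $z'_j$ with gain
$$z_j-\tfrac12+\mathrm{maj}_{(j,1)}-\mathrm{maj}_{(j,0)},$$
and give $z_j$ the gain $2z'_j-1$.

Each player has at most six bits per copy and at most one other bit. So each has at most $2^{19}$ actions.

### 4.4 Every equilibrium reveals an unmatched state

Fix a $\delta$-well-supported equilibrium. Call copy $t$ *clean* if no $\bar z_j$ is within $\delta$ of $t/8$ or $1-t/8$. A clean copy reads a single state with probability one.

**(a) A clean copy that reads $y$ votes for $M(y)$ with probability one.**

The probabilities of the five bits at $U_i$ are within $\delta$ of $\varphi_i(y)$. Different players randomize independently, so Lemma 6(1) gives $|\mathbb EF-q(y)/Q|\le4\delta$. Hence every $\bar q_r$ is within $(Q+4)\delta$ of $q(y)/Q$.

Since $(Q+5)\delta<1/(2Q)$, the bit $e_r$ is surely $1$ for $r\le q(y)$ and surely $0$ otherwise. So $\bar d_{q(y)}$ is within $\delta$ of $M(y)/K$, and every $\bar v_i$ is within $(Q+1)\delta$ of $M(y)/K$. Since $(Q+2)\delta<1/(3K)$, both tests for $M(y)$ surely equal $1$.

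**(b) Each copy, clean or not, votes with positive probability for at most one move.**

Such a vote for $a$ requires $|K\bar d_0-a|\le\frac13+2K\delta<\frac12$.

Call a move $a$ *active* if $\mathbb E\,\mathrm{maj}_a>0$. Two majorities share a copy, so by (b) at most one move is active.

**(c) If $(j,0)$ is inactive, then $\bar z_j\le\frac12+\delta$ or $\bar z_j=1$.**

Indeed, $\bar z_j>\frac12+\delta$ forces $\bar z'_j=1$ and then $\bar z_j=1$. Symmetrically, if $(j,1)$ is inactive, then $\bar z_j\ge\frac12-\delta$ or $\bar z_j=0$.

So a cell with no active move has $\bar z_j\in\{0,1\}\cup[\frac12-\delta,\frac12+\delta]$. This value is far from all six thresholds, and all three copies read the same symbol in that cell.

**Conclusion.** If no move were active, all copies would be clean and would read the same state. By (a) its move would be active, a contradiction. So exactly one move $a=(j,\sigma)$ is active. By symmetry, assume $\sigma=1$.

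The number $\bar z_j$ is within $\delta$ of at most one threshold, so at least two copies are clean. At least two copies vote for $a$ with positive probability, so one of them is clean. Let $y$ be the state it reads. By (a) and (b), $M(y)=a$.

By (c), the clean copies either all read $1$ in cell $j$, or all read symbols in $\{0,*\}$ there. They agree in the other cells. So each clean copy reads $y$ or $ay$.

Suppose $y$ were matched. Then $M(ay)=a$, so all clean copies surely vote for $a$, and $\mathbb E\,\mathrm{maj}_a=1$. This forces $\bar z'_j=1$ and $\bar z_j=1$. Hence $y_j=1$ and $ay=y$, which contradicts the definition of matched. So $y$ is unmatched, and Lemma 5 gives an End-of-Line solution.

### 4.5 Running time

Rescale the payoffs into $[0,1]$, which changes $\delta$ by a constant factor.

In an $\eta^2$-Nash equilibrium, each player puts probability at most $\eta$ on actions more than $\eta$ below her best. Move that probability to a best response. Every action's expected payoff changes by at most $k\eta$, so the new profile is $(2k+1)\eta$-well-supported. It therefore suffices to find an $\varepsilon$-Nash equilibrium for a suitable $\varepsilon=\Theta(\delta^2/k^2)$.

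The game has $n=O(Q+s)$ and $k=O(h)$. Thus $nm^k$, $1/\varepsilon$, and the time to write the game and decode the answer are all $2^{O(s^{16/17}\log s)}$. This proves Theorem 3. ∎
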